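\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Rigidity of H\'enon maps]{Topological rigidity of H\'enon maps with persistent tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A real H\'enon map is called rigid if no other H\'enon map is topologically conjugate to it.
We prove that there is a non-empty open set of parameters all of which are rigid, a possibility raised by van Strien.
This set is dense in the part of the Newhouse domain of a fixed point which lies near the boundary of the horseshoe locus.
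The main tool is that the eigenvalue modulus of a homoclinic tangency passes to limits of conjugate pairs of diffeomorphisms, even when these pairs have no tangency and the conjugacies do not converge.
\end{abstract}

\maketitle

A basic question about a family of dynamical systems is how much of the parameter can be read from the topological dynamics.
We study it for the H\'enon family
$$f_\omega(x,y)=(x^2-a-by,\,x),\qquad \omega=(a,b)\in\mathbb{R}\times(\mathbb{R}\setminus\{0\}).$$
A parameter $\omega'$ is a \emph{partner} of $\omega$ if $h\circ f_\omega=f_{\omega'}\circ h$ for some homeomorphism $h$ of $\mathbb{R}^2$.
We call $\omega$ \emph{rigid} if its only partner is $\omega$ itself.
Structurally stable parameters are not rigid.
By Newhouse \cite{ne} and Robinson \cite{ro}, however, the family contains open sets of maps with persistent tangencies.
In his survey \cite{vs}, van Strien asked whether all the parameters in such an open set can be rigid.

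The question is suggested by the theory of moduli.
For a saddle $R$ of a surface diffeomorphism with eigenvalues $|\lambda|>1>|\mu|$, set
$$\theta(R)=-\frac{\log|\lambda|}{\log|\mu|}.$$
Palis \cite{pa} discovered that a tangency makes a ratio of this kind a topological invariant.
De Melo \cite{dm} and Posthumus \cite{po} gave conditions under which the eigenvalues themselves are invariant.
Hashimoto, Kiriki and Soma \cite{hks} proved such a result for saddle-foci in dimension three, by following a doubly indexed sequence of folds of the unstable manifold to its limit.
These theorems need an exact tangency between invariant manifolds of periodic points, and in the H\'enon family this occurs only on a meagre set of parameters.
Systems with infinitely many moduli are dense in Newhouse domains by Gonchenko, Shil'nikov and Turaev \cite{gst}.
See also \cite{lm,hmt} for moduli of infinitely renormalizable H\'enon-like maps, and \cite{bos} for a classification of H\'enon maps on strange attractors by kneading data.
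As far as we know, no open set of rigid parameters has been found before.

In this paper we construct such a set.
We begin with a theorem which lets a tangency control the conjugacy classes of all nearby maps.

\begin{mtheorem}\label{thm_A}
Let $f_j$, $g_j$ $(j\in\mathbb{N})$, $f$, $g$ be $C^\infty$-diffeomorphisms of $\mathbb{R}^2$ with $f_j\to f$ and $g_j\to g$ in the $C^1$-topology on compact sets.
Let $R$, $R'$ be saddle fixed points of $f$, $g$ with positive eigenvalues.
Suppose that unstable branches $A$, $A'$ and stable branches $B$, $B'$ of these saddles satisfy the following conditions.
\begin{itemize}
\item
$A$ and $B$ have a transverse intersection, and so do $A'$ and $B'$.
\item
$A$ and $B$ have a coherent quadratic tangency.
\item
For each $j$, some homeomorphism $h_j$ of $\mathbb{R}^2$ with $h_j\circ f_j=g_j\circ h_j$ sends the continuations of $R$, $A$, $B$ to those of $R'$, $A'$, $B'$.
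\end{itemize}
Then $\theta(R)=\theta(R')$.
\end{mtheorem}

Here a \emph{branch} is one of the two halves of $W^u(R)\setminus\{R\}$ or of $W^s(R)\setminus\{R\}$.
We co-orient $A$ and $B$ so that near $R$ the normals point into the quadrant between them.
A tangency of $A$ and $B$ is \emph{coherent} if the two co-orientations agree there.

\begin{remark}
For constant sequences, Theorem \ref{thm_A} is a case of the invariance found by Palis.
In general $f_j$ has no tangency, no modulus of continuity is assumed for $h_j$, and $f$ is not assumed to be conjugate to $g$.
We follow the scheme of \cite{hks}: a transverse homoclinic point supplies pieces of invariant manifolds which a conjugacy must respect, and their rates of convergence are compared at the fold.
In \cite{hks} the passage to the limit rests on the uniform continuity of one conjugacy.
We first use these pieces to obtain equicontinuity of the whole sequence $h_j$ at the saddle.
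\end{remark}

When $f_\omega$ has two fixed points, we denote by $P$ the one with the larger $x$-coordinate and by $Q$ the other.
Let $\mathcal{T}$ be the set of parameters with $0<b<1$ at which $P$ has a quadratic homoclinic tangency unfolding generically in the family.
The \emph{Newhouse domain} $\mathcal{N}$ is the interior of the closure of $\mathcal{T}$.
By Arai and Ishii \cite{ai}, the hyperbolic horseshoes in the family are given by an inequality $a>a_*(b)$.
Our main result is the following.

\begin{mtheorem}\label{thm_B}
The curve $\{(a_*(b),b)\,;\,0<b<1\}$ has an open neighborhood $\mathcal{O}$ for which the following hold.
\begin{enumerate}[\rm (1)]
\item\label{B1}
There is an open and dense subset $\mathcal{U}$ of $\mathcal{N}\cap\mathcal{O}$ every element of which is rigid.
\item\label{B2}
$\mathcal{U}$ is non-empty. Its closure contains $(a_*(b),b)$ for all sufficiently small $b>0$.
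\end{enumerate}
\end{mtheorem}

The partner in \eqref{B1} ranges over the whole H\'enon family, and the conjugacy is an arbitrary homeomorphism.
Thus van Strien's question has an affirmative answer on $\mathcal{U}$.
We do not prove that every element of $\mathcal{N}$ is rigid.

The proof has a global part and a local part.
By Theorem \ref{thm_A}, on suitable open sets every partner has almost the same values of $\theta(P)$ and $\theta(Q)$, and hence is a nearby parameter.
Nearby parameters are then distinguished by two persistent tangencies which unfold in independent directions.
The use of persistent tangencies to distinguish members of a family goes back to Robinson and Williams \cite{rw}.
As a consequence we obtain rigid Kupka--Smale maps, see Corollary \ref{c_C} in Section \ref{S_PB}.

\section{Primary points and corner rectangles}\label{S_primary}

In this section we show that the conjugacies in Theorem \ref{thm_A}, suitably normalized, satisfy estimates at the saddle which are uniform in $j$.

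Each branch is ordered away from its saddle, and $A[x,y]$ denotes the closed subarc of $A$ between $x$ and $y$, where the saddle is allowed as an end point.
A conjugacy sends small local invariant manifolds into local invariant manifolds.
Therefore it maps branches to branches and preserves their order.
Continuations to $f_j$ or $g_j$ are indicated by the subscript $j$.

\subsection{Primary points}
Suppose that $f_j\to f$ in the $C^1$-topology on compact sets.
Let $A\subset W^u(R_1)$ and $B\subset W^s(R_2)$ be branches of periodic saddles of $f$ with a transverse intersection.
By the inclination lemma, both have infinite length.
A sequence $x_j\in A_j$ is \emph{bounded in $A$} if its distance from the saddle, measured along $A_j$, stays in a compact subset of $(0,\infty)$.
Boundedness in $B$ is defined in the same way.
A point $x\in A\cap B$ is \emph{primary} if no point of $A\cap B$ precedes $x$ on both branches.
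Conjugacies send primary points to primary points.

\begin{lemma}\label{l_primary}
\begin{enumerate}[\rm (i)]
\item
For large $j$ there are primary points $x_j\in A_j\cap B_j$ forming a sequence bounded in $A$.
\item
A sequence of primary points is bounded in $A$ if and only if it is bounded in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
After passing to an iterate, we may assume that both branches are invariant.

(i) Take $y\in A_j\cap B_j$.
The points of $A_j\cap B_j$ which come no later than $y$ on both branches do not accumulate at the saddles, so they form a compact set.
The first of them on $A_j$ is primary.
Move it by an iterate of $f_j$ into a fixed fundamental domain.

(ii) Let $x_j$ be primary and bounded in $A$.
Iterating backward, we find a transverse point $y\in A\cap B$ such that $y_j$ precedes $x_j$ on $A_j$ for all large $j$.
Then $x_j$ precedes $y_j$ on $B_j$.
Moreover $x_j$ stays away from $R_2$, since a compact subarc of $A$ does not contain $R_2$.
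So $x_j$ is bounded in $B$.
The converse is symmetric.
\end{proof}

Given two sequences bounded in a branch, one of them lies between two fixed iterates of the other.
Hence conjugacies $h_j$ have the following property on any branch as above.
\begin{enumerate}[(M)]
\item
If one bounded sequence has a bounded image, then $h_j$ and $h_j^{-1}$ send all bounded sequences to bounded sequences.
\end{enumerate}

\subsection{Uniform estimates at the saddle}
We now work under the assumptions of Theorem \ref{thm_A}.
Take primary points $x_j$ as in Lemma \ref{l_primary}\,(i).
Replacing $h_j$ by $h_j\circ f_j^{k_j}$ for suitable $k_j\in\mathbb{Z}$, we may assume that $h_j(x_j)$ is bounded in $A'$.
By Lemma \ref{l_primary}\,(ii) and (M), the maps $h_j^{\pm1}$ then preserve boundedness on both the unstable and the stable branches.

Choose $C^1$-convergent coordinates $(u,s)=(u_j,s_j)$ around $R_j$ in which the local unstable and stable manifolds are the $u$-axis and the $s$-axis, and $A_j$, $B_j$ start along the positive half axes.
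Set $N_j(r)=\{0\leq u\leq r,\ 0\leq s\leq r\}$.
We define $(u',s')$ and $N_j'(r)$ for $g_j$ in the same way.

\begin{lemma}\label{l_corner}
For any small $r>0$ there is $r_1>0$ such that, for all large $j$,
$$h_j(N_j(r_1))\subset N_j'(r)\quad\text{and}\quad N_j'(r_1)\subset h_j(N_j(r)).$$
\end{lemma}

\begin{proof}
By the inclination lemma, there are an arc of $A'$ almost parallel to the $u'$-axis and an arc of $B'$ almost parallel to the $s'$-axis which, together with the positive half axes, bound an arbitrarily small rectangle with a corner at $R'$.
Take it so small that its continuation $D_j'$ lies in $N_j'(r)$.

The Jordan domain $D_j=h_j^{-1}(D_j')$ has two sides issuing from $R_j$ along $A_j$ and $B_j$.
Their far end points, and the other two sides, are bounded in $A$ or in $B$.
So, in a disk around $R_j$ of radius independent of $j$, the boundary of $D_j$ consists exactly of the two positive half axes.
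Near $R_j$ the domain $D_j$ misses the negative half axes, because $D_j'$ does.
Hence $D_j\supset N_j(r_1)$ for some $r_1$ independent of $j$.
This is the first inclusion, and the second is symmetric.
\end{proof}

Let $\lambda>1>\mu$ and $\lambda'>1>\mu'$ be the eigenvalues of $R$ and $R'$, and put
$$\alpha=\frac{\log\lambda'}{\log\lambda},\qquad \beta=\frac{\log\mu'}{\log\mu}.$$

\begin{lemma}\label{l_holder}
For any $\varepsilon>0$ there is $r>0$ such that, for all large $j$ and all $w\in N_j(r)$,
$$u(w)^{\alpha+\varepsilon}\leq u'(h_j(w))\leq u(w)^{\alpha-\varepsilon},\qquad
s(w)^{\beta+\varepsilon}\leq s'(h_j(w))\leq s(w)^{\beta-\varepsilon}.$$
\end{lemma}

\begin{proof}
Let $\eta>0$ be small.
Choose $r_2$ so that, on $N_j(r_2)$, the map $f_j$ decreases $s$ and multiplies $u$ by a factor between $\lambda^{1-\eta}$ and $\lambda^{1+\eta}$.
Choose $r'$ with the corresponding property for $g_j$.
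By Lemma \ref{l_corner}, we can decrease $r'$ and find $r_1$ so that
$$h_j(N_j(r_1))\subset N_j'(r')\subset h_j(N_j(r_2)).$$
Let $w\in N_j(r_1)$.
The forward exit time of $h_j(w)$ from $N_j'(r')$ lies between the exit times of $w$ from $N_j(r_1)$ and from $N_j(r_2)$.
In particular $u(w)=0$ if and only if $u'(h_j(w))=0$.
Otherwise we obtain
$$\frac{|\log u'(h_j(w))|}{\log\lambda'}=(1+O(\eta))\frac{|\log u(w)|}{\log\lambda}+O(1),$$
where the bounds do not depend on $j$ or $w$.
Taking first $\eta$ and then $r$ small gives the estimate for $u$.
Backward exit times give the estimate for $s$.
\end{proof}

\section{Proof of Theorem \ref{thm_A}}\label{S_PA}

We have to show that $\alpha=\beta$.
For this we transport the two estimates of Lemma \ref{l_holder} to the coherent tangency $c$.

\begin{proof}[Proof of Theorem \ref{thm_A}]
Since the tangency is quadratic and coherent, near $c$ either $B$ lies on the negative side of $A$, or $A$ lies on the negative side of $B$.
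Inverting all the diffeomorphisms exchanges these cases, so we assume the first.

Suppose that $\alpha\neq\beta$.
Fix $\varepsilon>0$ small in terms of $\alpha$ and $\beta$, and take $r$ from Lemma \ref{l_holder}.
By Lemma \ref{l_corner}, there are $r'>0$ and $0<r''<r/2$ with
$$N_j'(2r')\subset h_j(N_j(r)),\qquad h_j(N_j(2r''))\subset N_j'(r').$$
Fix $k$ so large that $f^k(c)$ and $f^{-k}(c)$ lie on the local axes and have coordinates less than $r''$.
On a small closed disk $\Omega$ around $c$, set
$$\Phi=u\circ f_j^k,\qquad \Psi=s\circ f_j^{-k}.$$
As $j\to\infty$ these functions converge in $C^1$ to defining functions of the arcs of $B$ and $A$ through $c$, which are positive on the positive sides.
These arcs meet only at $c$, and the limit of $\Psi$ is non-positive on the arc of $B$.
Thus there is $C>1$ such that, for large $j$,
\begin{equation}\label{eqn_fold}
|\Phi|+|\Psi|\geq C^{-1}\ \text{ on }\partial\Omega,\qquad
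\Psi\leq C|\Phi|+e_j\ \text{ on }\Omega,
\end{equation}
where $e_j\to0$.

From now on we take first $\delta>0$ small and then $j$ large.
Let $w$ be the point at distance $\delta$ from $c$ on the common positive normal.
Then $\Phi(w)$ and $\Psi(w)$ are positive and comparable to $\delta$.
Put $w'=h_j(w)$, $\Phi'=u'\circ g_j^k$ and $\Psi'=s'\circ g_j^{-k}$.
By Lemma \ref{l_holder},
\begin{equation}\label{eqn_w}
\Phi'(w')=\delta^{\alpha+O(\varepsilon)},\qquad \Psi'(w')=\delta^{\beta+O(\varepsilon)}.
\end{equation}
The same lemma shows that $s'(g_j^k(w'))$ and $u'(g_j^{-k}(w'))$ are bounded away from zero.
After enlarging $C$, we therefore have a disk $D'$ around $w'$, of radius independent of $\delta$ and $j$, with the following properties.
\begin{itemize}
\item
On $D'$ the gradients of $\Phi'$ and $\Psi'$ have norms in $[C^{-1},C]$ and differ from their values at $w'$ by less than $(2C)^{-1}$.
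\item
If $v'\in D'$ satisfies $\Phi'(v')\geq0$ and $\Psi'(v')\geq0$, then $g_j^{\pm k}(v')\in N_j'(2r')$.
\end{itemize}
For such a point $v'$ and $v=h_j^{-1}(v')$, Lemma \ref{l_holder} applies to $f_j^{\pm k}(v)$.
Consider a segment starting at $w'$, of length $O(\Phi'(w'))$, on which $\Phi'$ and $\Psi'$ are non-negative.
Along its preimage under $h_j$, the functions $\Phi$ and $\Psi$ are bounded by a positive power of $\delta$.
By the first inequality of \eqref{eqn_fold}, this preimage cannot reach $\partial\Omega$.
Hence the second inequality holds at its end point $v$.

Suppose first that $\alpha>\beta$, so that $\Phi'(w')/\Psi'(w')$ is small by \eqref{eqn_w}.
Move from $w'$ in the direction of $-\nabla\Phi'(w')$ until $\Phi'$ vanishes.
This segment has length at most $2C\Phi'(w')$, so $\Psi'\geq\Psi'(w')/2$ on it.
Then $\Phi(v)=0$ and $\Psi(v)\geq\delta^{1+O(\varepsilon)}$.
This contradicts \eqref{eqn_fold} for large $j$.

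Suppose next that $\alpha<\beta$.
Move from $w'$ in the direction of $\nabla\Psi'(w')$ by the distance $\Phi'(w')/2C$.
Along this segment $\Phi'$ changes by at most $\Phi'(w')/2$, while $\Psi'$ increases by at least $\Phi'(w')/4C^2$.
Hence
$$\Phi(v)=\delta^{1+O(\varepsilon)},\qquad \Psi(v)\geq\delta^{\alpha/\beta+O(\varepsilon)}.$$
Since $\alpha/\beta<1$, this again contradicts \eqref{eqn_fold}.
Thus $\alpha=\beta$, that is, $\theta(R)=\theta(R')$.
\end{proof}

\section{H\'enon maps near the horseshoe locus}\label{S_henon}

In this section we prove that, on suitable open sets, all partners of a parameter are close to it.

\subsection{Known results}
Suppose that arcs of an unstable and a stable manifold are graphs of functions, depending on $\omega$, whose difference has non-zero second derivative and an interior critical point.
The critical value $\Delta(\omega)$ is their \emph{splitting function}.
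It vanishes exactly when the arcs are tangent, and the tangency \emph{unfolds generically} if $d\Delta\neq0$ there.
We use the following results.

\begin{enumerate}[\rm (H1)]
\item
The map $f_\omega$ has entropy $\log2$ on $\mathbb{R}^2$ if and only if all its periodic points in $\mathbb{C}^2$ are real.
In this case all of them are saddles, every intersection point of their complex stable and unstable manifolds is real, and any two of them are homoclinically related.
See \cite[Sections 9, 10]{bls} and \cite{bs1}.
\item
There is a continuous function $a_*$ with $a_*(0)=2$ such that, for $b\neq0$, $f_{(a,b)}$ is a hyperbolic horseshoe if and only if $a>a_*(b)$, and has entropy $\log2$ if and only if $a\geq a_*(b)$.
See \cite{ai}.
\item
For all small $b>0$, the parameter $(a_*(b),b)$ belongs to $\mathcal{T}$.
See \cite{bs2,clr} and the summary in \cite{st}.
\item
Every neighborhood of a point of $\mathcal{T}$ contains, for each large $n$, parameters with a sink of period $n$.
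It also contains a non-empty open subset of $\mathcal{N}$ over which there are basic sets $\Lambda_1$, $\Lambda_2$, homoclinically related to $P$, such that the local thickness of $\Lambda_1$ along stable manifolds times that of $\Lambda_2$ along unstable manifolds exceeds $1$.
See \cite{ne,ro} and \cite[Chapters 3, 6]{pt}.
\end{enumerate}

We also use the inclination lemma with parameters.
If two saddles are homoclinically related, then each compact unstable arc of one is a limit of unstable arcs of the other, in the $C^3$-topology jointly in the arc variable and $\omega$.
The same holds for stable arcs.
The corresponding splitting functions converge in $C^1$.

Fix $\omega_*=(a_*(b_*),b_*)$ with $0<b_*<1$.
It suffices to prove Theorem \ref{thm_B}\,\eqref{B1} with $\mathcal{O}$ a small disk around $\omega_*$, and then to take the union of these disks.
We will shrink $\mathcal{O}$ finitely many times.
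By (H1), we may assume that $0<b<1$ on $\overline{\mathcal{O}}$ and that $P$, $Q$ are homoclinically related saddles there.

\subsection{The two fixed points}
The $x$-coordinates of $P$ and $Q$ are the roots $x_+>x_-$ of $x^2-(1+b)x-a$.
At these points $Df_\omega$ has determinant $b$ and traces $2x_\pm$.
Suppose that $b>0$ and that both points are saddles.
Then $P$ has eigenvalues $\lambda$, $b/\lambda$ and $Q$ has eigenvalues $-\nu$, $-b/\nu$, where $\lambda>\nu>1$ and
\begin{equation}\label{eqn_trace}
\lambda+b/\lambda-\nu-b/\nu=2+2b.
\end{equation}
The branches of $P$ are invariant and those of $Q$ are not.
So a conjugacy between two such maps sends $P$ to $P$ and $Q$ to $Q$.
We regard $\theta_P=\theta(P)$ and $\theta_Q=\theta(Q)$ as functions of $\omega$.
They are less than $1$ if $b<1$, and equal to $1$ if $b=1$.

\begin{lemma}\label{l_theta}
On the set of parameters with $0<b<1$ at which $P$ and $Q$ are saddles, $\Theta=(\theta_P,\theta_Q)$ is an injective local diffeomorphism.
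\end{lemma}

\begin{proof}
The value of $\Theta$ records the ray spanned by $(\log\lambda,\log\nu,\log b)$, and $\omega$ is a smooth function of $(\lambda,b)$.
By \eqref{eqn_trace}, it is therefore enough to show that $t=1$ is the only positive zero of
$$F(t)=\lambda^t-\nu^t-2-2b^t-(b/\nu)^t+(b/\lambda)^t$$
and that it is simple.
The bases are listed in decreasing order and the coefficients change sign twice.
By Descartes' rule for exponential sums, $F$ has at most two real zeros counted with multiplicity.
Since $F(0)=-4$ and $F(t)\to\infty$ as $t\to-\infty$, one of them is negative.
\end{proof}

Only one unstable and one stable branch of $P$ contain points with bounded orbits.
Indeed, along an orbit the numbers $\xi_n=x_n-x_+$ satisfy
$$\xi_{n+1}+b\xi_{n-1}=2x_+\xi_n+\xi_n^2,\qquad 2x_+>1+b.$$
Hence $\xi_n>\xi_{n-1}>0$ forces escape to infinity in forward time, and $\xi_n>\xi_{n+1}>0$ forces it in backward time.
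We denote the two remaining branches by $A_P$ and $B_P$.
A conjugacy respects them.
It thus preserves the cyclic order of the four branches, and so the orientation of the plane.

\begin{lemma}\label{l_two}
If $\mathcal{O}$ is small, then for every $\omega\in\mathcal{O}$ the primary points of $A_P\cap B_P$ form exactly two orbits.
They are transverse, depend continuously on $\omega$, and have opposite intersection signs.
\end{lemma}

\begin{proof}
For large $a$, the map $f=f_{(a,b_*)}$ is the orientation-preserving Smale horseshoe \cite{dn}.
Its invariant set spans a rectangle with corners $P$, $q$, $\widetilde q$, $f(q)$, which appear in this order on $A_P$.
The intersections at $q$ and $\widetilde q$ have opposite signs, and
\begin{equation}\label{eqn_four}
A_P[P,f(q)]\cap B_P[P,q]=\{P,q,\widetilde q,f(q)\}.
\end{equation}
Moreover, let $x\in\{q,\widetilde q\}$ and let $y\neq x$ be a homoclinic point of $P$.
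Then $A_P[x,y]$ contains infinitely many homoclinic points unless $\{x,y\}=\{q,\widetilde q\}$, and in that case $B_P[x,y]$ does.
By (H2), all homoclinic points continue transversely to all $a>a_*(b_*)$, keeping their order on both branches.
So these properties hold for all such $a$.

Let $a_j\downarrow a_*(b_*)$.
By (H1) and Lemma \ref{l_primary}, after replacing $q$ by iterates we may assume that it is bounded in both branches.
Label the other homoclinic points by their itineraries relative to $q$.
Each of them is then bounded, and we may assume that each converges.

Suppose that $x\in\{q,\widetilde q\}$ converges to an intersection point $z$ of the complex invariant manifolds of multiplicity $m\geq2$.
For large $j$, this point splits into exactly $m$ intersection points, which are real by (H1).
So a second homoclinic point $y$ converges to $z$ along both branches.
Since only finitely many labels lie between given iterates of $q$ on both branches, we may assume that the label of $y$ is fixed.
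Each of the infinitely many homoclinic points between $x$ and $y$ then converges to $z$, which contradicts the finiteness of $m$.

Thus the limits of $q$, $\widetilde q$, $f(q)$ are transverse, and hence distinct.
An additional point in \eqref{eqn_four} at $\omega_*$ would give an additional real point for $a_j$.
So \eqref{eqn_four} holds at $\omega_*$, and by transversality on a neighborhood of $\omega_*$.
It shows that $q$ and $\widetilde q$ are primary.
Conversely, any primary point has an iterate in $A_P[q,f(q)]$.
This iterate cannot come after $q$ on $B_P$, so it belongs to the set \eqref{eqn_four}.
\end{proof}

\subsection{Location of partners}
Coherence for branches of $Q$ is understood with respect to $f_\omega^2$.

\begin{lemma}\label{l_coherent}
Let $\omega\in\mathcal{T}\cap\mathcal{O}$, let $\Delta$ be the splitting function of a generically unfolding homoclinic tangency of $P$ at $\omega$, and let $R\in\{P,Q\}$.
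There are parameters $\omega_n\to\omega$ at which two branches of $R$ have both a transverse intersection and a coherent quadratic tangency, whose splitting function $\Delta_n$ satisfies $d\Delta_n(\omega_n)\to d\Delta(\omega)$.
\end{lemma}

\begin{proof}
Let $\gamma^u$, $\gamma^s$ be the tangent arcs.
The invariant branch $A_P$ crosses $W^s(Q)$, and the expanding eigenvalue of $Q$ is negative.
So arcs of $A_P$ accumulate on $W^u_{\mathrm{loc}}(Q)$, and therefore on $\gamma^u$, with both orientations.
Each unstable branch of $Q$ accumulates on $A_P$ and so has the same property.
Now approximate $\gamma^s$ by arcs of a stable branch of $R$.
Approximate $\gamma^u$ by arcs of an unstable branch of $R$, with the orientation for which the co-orientations agree.
These branches intersect transversely by the inclination lemma.
The splitting functions converge to $\Delta$ in $C^1$, so they have zeros converging to $\omega$.
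\end{proof}

The next lemma is the global part of the proof of Theorem \ref{thm_B}.

\begin{lemma}\label{l_close}
If $\mathcal{O}$ is small, the following holds.
For any $\varepsilon>0$, every non-empty open set $V\subset\mathcal{N}\cap\mathcal{O}$ has a non-empty open subset $V'$ such that $|\omega'-\omega|<\varepsilon$ whenever $\omega\in V'$ and $\omega'$ is a partner of $\omega$.
\end{lemma}

\begin{proof}
We first choose $\mathcal{O}$.
Let $K_N$ be the set of $(a,b)$ with $0\leq b\leq1$ and $-1\leq a\leq a_*(b)$ such that all complex fixed points of $f_{(a,b)}^n$ are real for $n\leq N$.
Counted with multiplicity, there are $2^n$ such points and they vary continuously, also at $b=0$.
So $K_N$ is compact.
All periodic points of $x^2-a$ are real only if $a\geq2$.
Together with (H1) and (H2), this shows that the sets $K_N$ decrease to the arc $\Gamma=\{(a_*(b),b)\,;\,0\leq b\leq1\}$.

For large $N$, at every point of $K_N$ with $b>0$ both fixed points are saddles and $Q$ has a transverse homoclinic point.
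Near a point of $\Gamma$ with $b>0$ this follows from (H1).
Near $(2,0)$ the expanding eigenvalues are close to $4$ and $-2$.
There $W^u(Q)$ and $W^s(Q)$ contain arcs $C^1$-close to the parabola $x=y^2-2$ and the line $x=-1$, which cross at $(-1,1)$.
Since the eigenvalues of $Q$ are negative, the inclination lemma shows that each unstable branch of $Q$ meets each stable branch transversely.

The function $\theta_Q$ extends continuously to $K_N$ by the value $0$ at $b=0$.
Hence the compact sets
$$K_N^+=K_N\cap\{\theta_Q\geq\theta_Q(\omega_*)/2\}$$
decrease to a subset of $\Gamma\cap\{b>0\}$.
By (H1), we can fix $N$ so that $P$ also has a transverse homoclinic point at every parameter in $K_N^+$.
Shrink $\mathcal{O}$ so that, on $\mathcal{O}$, we have $\theta_Q>3\theta_Q(\omega_*)/4$ and $f_\omega^n$ has $2^n$ distinct real fixed points for $n\leq N$.

Now let $V$ be given.
By (H4), we may shrink $V$ so that $f_\omega$ has sinks of two fixed distinct prime periods for all $\omega\in V$.
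Let $\omega'=(a',b')$ be a partner of some $\omega\in V$.
Since $f_{\omega'}$ preserves orientation and has an attracting cycle, $0<b'\leq1$ and $a'<a_*(b')$.
Since it has a fixed point, $a'\geq-1$.
Counting periodic points gives $\omega'\in K_N$.

These partners cannot accumulate at a point $(a',0)$.
Otherwise the two attracting cycles would converge to non-repelling cycles of $x^2-a'$.
A quadratic polynomial has at most one such cycle, and its period would divide both primes.
But both fixed points of $x^2-a'$ are repelling for $(a',0)\in K_N$.
Thus all partners of elements of $V$ lie in a compact subset of $K_N\cap\{b>0\}$.

Let $0<\eta<\theta_Q(\omega_*)/4$.
By Lemma \ref{l_coherent}, $Q$ has a coherent tangency at some $\omega_1\in V$.
We claim that $\omega_1$ has an open neighborhood $V_1\subset V$ such that
$$|\theta_Q(\omega')-\theta_Q(\omega)|<\eta$$
for all $\omega\in V_1$ and all partners $\omega'$ of $\omega$.
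If not, the inequality fails for parameters converging to $\omega_1$ and partners converging in $K_N\cap\{b>0\}$.
After passing to a subsequence, the conjugacies match the branches of $Q$ in a fixed way.
This contradicts Theorem \ref{thm_A} for the squares of the maps.

In particular, the partners of elements of $V_1$ lie in $K_N^+$.
So we can repeat the argument at a parameter in $V_1$ where $P$ has a coherent tangency.
We obtain a non-empty open set $V'\subset V_1$ on which also $|\theta_P(\omega')-\theta_P(\omega)|<\eta$.
By Lemma \ref{l_theta} and the sentence preceding it, a pair $(\omega,\omega')\in\overline{\mathcal{O}}\times K_N^+$ with $\Theta(\omega)=\Theta(\omega')$ satisfies $\omega=\omega'$.
By compactness, $V'$ has the required property if $\eta$ was chosen small enough.
\end{proof}

\section{Independent persistent tangencies}\label{S_pair}

In this section we find a disk in which each parameter is singled out by two tangencies.

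\subsection{Secondary folds}
Varying $\theta$ along a curve of tangencies creates secondary tangencies, as in \cite{gst}.
We need the following form of this fact.

\begin{lemma}\label{l_independent}
Every non-empty open set $V\subset\mathcal{N}\cap\mathcal{O}$ contains a parameter at which one of $P$, $Q$ has two quadratic homoclinic tangencies whose splitting functions have linearly independent differentials.
\end{lemma}

\begin{proof}
Start from a point of $\mathcal{T}\cap V$ with splitting function $\Delta$.
By Lemma \ref{l_theta}, $d\theta_R\wedge d\Delta\neq0$ there for some $R\in\{P,Q\}$.
By Lemma \ref{l_coherent}, we may replace the tangency by a coherent tangency $c$ of branches $A$, $B$ of $R$, keeping this inequality.
Then $\theta_R$ has non-zero derivative along the curve $L=\{\Delta=0\}$.
Choose $\omega_0\in L\cap V$ with $\theta_R(\omega_0)$ irrational.
There are no resonances at $\omega_0$.
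So, for $\omega$ near $\omega_0$, there are coordinates around $R$, of class $C^3$ jointly with $\omega$, in which $f_\omega^2(u,s)=(\lambda u,\mu s)$, see \cite{ta}.
Here $\lambda>1>\mu>0$ depend on $\omega$, and $A$, $B$ start along the positive half axes.

The transverse intersection of $A$ and $B$ gives an arc $s=\varphi(u,\omega)>0$ of $A$ defined near $u=0$, and an arc $u=\psi(s,\omega)>0$ of $B$ defined near $s=0$.
Their iterates contain the arcs
\begin{equation}\label{eqn_arcs}
s=\sigma\varphi(\sigma'u,\omega),\qquad u=\tau\psi(\tau's,\omega)
\end{equation}
with $(\sigma,\sigma',\tau,\tau')=(\mu^m,\lambda^{-m},\lambda^{-n},\mu^n)$.
Regard $\sigma,\sigma',\tau,\tau'$ for the moment as small free variables, and carry the arcs \eqref{eqn_arcs} to a neighborhood of $c$ by fixed iterates.
Their splitting function is of class $C^2$ and equals $\Delta$ when $\sigma=\tau=0$.
If heights are measured in the direction of the common co-orientation, it has the form
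$$\Delta+\sigma E_1-\tau E_2$$
with positive $C^1$-functions $E_1$, $E_2$.
Let $\Delta_{m,n}(\omega)$ be the result of substituting the above values.
On $L$, the equation $\Delta_{m,n}=0$ reads
$$\theta_R(\omega)-\frac mn+\frac{\log(E_1/E_2)}{n|\log\mu|}=0.$$
Let $m,n\to\infty$ with $m/n\to\theta_R(\omega_0)$.
The last term tends to $0$ in the $C^1$-topology.
Hence $\Delta_{m,n}|_L$ has a simple zero near $\omega_0$.
At this zero, $d\Delta$ and $d\Delta_{m,n}$ are independent.
\end{proof}

\subsection{Persistence of the two tangencies}
We now combine Lemma \ref{l_independent} with the gap lemma of Newhouse \cite[Chapter 4]{pt}.
It states that two Cantor sets in a line intersect if the product of their thicknesses exceeds $1$ and neither lies in a complementary interval of the other.

\begin{lemma}\label{l_persistent}
Every non-empty open set $V\subset\mathcal{N}\cap\mathcal{O}$ contains an open disk $V_0$ with the following property.
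There are basic sets $\Lambda_1$, $\Lambda_2$ homoclinically related to $P$, closed Jordan domains $W_i$ and families $\mathcal{A}_i$, $\mathcal{B}_i$ of compact arcs $(i=1,2)$, all having continuations over $V_0$, such that:
\begin{enumerate}[\rm (i)]
\item
$\partial W_i$ consists of an arc of $A_P$ and an arc of $B_P$ meeting transversely at their end points.
\item
The members of $\mathcal{A}_i$ are unstable arcs with end points in $\Lambda_1$, and those of $\mathcal{B}_i$ are stable arcs with end points in $\Lambda_2$.
\item
For any $\omega\in V_0$ there are pairs $(\gamma_i^u,\gamma_i^s)\in\mathcal{A}_i\times\mathcal{B}_i$ $(i=1,2)$ such that $\omega$ is the unique parameter in $V_0$ at which $\gamma_i^u$ and $\gamma_i^s$ have a tangency in $W_i$ for both $i$.
These tangencies are quadratic.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $V$ so that the basic sets of (H4) exist over it.
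Take small pieces of $\Lambda_1$ in a stable manifold and of $\Lambda_2$ in an unstable manifold whose thicknesses are close to the local thicknesses.
Choose periodic points $R_1\in\Lambda_1$, $R_2\in\Lambda_2$ whose local leaves pass through the interiors of these pieces.
A basic set has only finitely many boundary periodic points \cite[Appendix 2]{pt}.
So we may assume that $\Lambda_l$ accumulates on $R_l$ along all four branches $(l=1,2)$.
By iteration and bounded distortion, $R_1$ and $R_2$ have arbitrarily small Cantor neighborhoods
$$C_1\subset\Lambda_1\cap W^s_{\mathrm{loc}}(R_1),\qquad C_2\subset\Lambda_2\cap W^u_{\mathrm{loc}}(R_2)$$
for which the product of the thicknesses exceeds a fixed number greater than $1$.
By the continuity of thickness, this holds throughout $V$ after shrinking $V$.

Apply Lemma \ref{l_independent}, and approximate the four arcs involved by arcs of $W^u(R_1)$ and $W^s(R_2)$.
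By the inverse function theorem, at some $\omega_1\in V$ these two manifolds have quadratic tangencies $c_1$, $c_2$ whose splitting functions $\Delta^1$, $\Delta^2$ have independent differentials.

Fix $i$.
Take an ar of $W^u(R_1)$ with end points in $\Lambda_1$ containing $R_1$ and $c_i$ in its interior.
The local product structure of $\Lambda_1$ gives nearby unstable arcs through the points of $C_1$, again with end points in $\Lambda_1$.
They form $\mathcal{A}_i$.
Define $\mathcal{B}_i$ similarly from $C_2$.
If $C_1$, $C_2$ are small and $\omega$ is close to $\omega_1$, each of these arcs meets a small box $\Omega_i$ around $c_i$ in a single graph.
Each pair in $\mathcal{A}_i\times\mathcal{B}_i$ then has a splitting function, which is $C^1$-close to $\Delta^i$.

Leaves of $\Lambda_1$ and $\Lambda_2$ accumulate from both sides on the arcs tangent at $c_i$.
Hence so do arcs of $A_P$ and $B_P$.
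Two of the latter bound a domain $W_i\subset\operatorname{Int}\Omega_i$ as in (i), with $c_i$ in its interior.
Make $C_1$, $C_2$ and a disk $V_0$ around $\omega_1$ so small that every tangency in $\Omega_i$ of a pair in $\mathcal{A}_i\times\mathcal{B}_i$ lies in $W_i$.
We also make them so small that, for any choice of one pair for each $i$, the map $V_0\to\mathbb{R}^2$ formed by the two splitting functions is injective.
This is possible because its derivative is uniformly close to the invertible matrix $(d\Delta^1,d\Delta^2)(\omega_1)$.

It remains to find, for each $i$ and each $\omega$ near $\omega_1$, a tangent pair.
Extend the two laminations to foliations, as in \cite[Chapter 6]{pt}.
On their curve of tangencies, $\mathcal{A}_i$ and $\mathcal{B}_i$ cut out two Cantor sets with thickness product greater than $1$.
At $\omega_1$ both sets accumulate on $c_i$ from both sides.
So each has a point strictly between two points of the other, and this persists near $\omega_1$.
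By the gap lemma the two sets intersect.
A final shrinking of $V_0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm_B}}\label{S_PB}

To apply Lemma \ref{l_persistent}, we must show that an arbitrary conjugacy between nearby H\'enon maps agrees with the continuation on $\Lambda_1$ and $\Lambda_2$, up to an iterate.

Let $q(\omega)$, $\omega\in\mathcal{O}$, be a continuous choice of primary point of $A_P\cap B_P$.
Let $h$ be a conjugacy from $f_\omega$ to $f_{\omega'}$ with $\omega,\omega'\in\mathcal{O}$.
Since $h$ preserves orientation, it preserves intersection signs.
By Lemma \ref{l_two}, after composing $h$ with an iterate of $f_\omega$ we have $h(q(\omega))=q(\omega')$.
We call such a conjugacy \emph{normalized}.

We say that $\omega_0\in\mathcal{O}$ is \emph{typical} if it satisfies the following conditions.
\begin{enumerate}[\rm (T1)]
\item
All periodic points of $f_{\omega_0}$ are hyperbolic, and their invariant manifolds intersect transversely.
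\item
If the continuations of an unstable and a stable branch cross topologically for parameters arbitrarily close to $\omega_0$, then these branches cross at $\omega_0$.
\end{enumerate}
Typical parameters are residual in $\mathcal{O}$.
Indeed, for $0<b<1$ a non-hyperbolic cycle has an eigenvalue $\pm1$, which for each period is a proper algebraic condition.
A tangency of two compact arcs persisting on an open set of real parameters would persist, by analyticity, on an open set of complex parameters.
This is excluded by the Kupka--Smale theorem of Buzzard, Hruska and Ilyashenko \cite{bhi}.
Finally, (T2) can fail at a parameter satisfying (T1) only on the boundary of one of countably many open sets.

Fix a typical $\omega_0$.
Let $X$ be the set of points of $W^u(R_1)\cap W^s(R_2)$, where $R_1$, $R_2$ range over the periodic saddles of $f_{\omega_0}$ homoclinically related to $P$.
Each $x\in X$ has a continuation $x(\omega)$.
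We say that $x$ is \emph{preserved} if $h(x(\omega))=x(\omega')$ for all $\omega$, $\omega'$ in some neighborhood of $\omega_0$ and all normalized conjugacies $h$ from $f_\omega$ to $f_{\omega'}$.

\begin{lemma}\label{l_preserved}
Every point of $X$ is preserved.
\end{lemma}

\begin{proof}
We first treat homoclinic points of $P$.
Put
$$H_n(\omega)=A_P[P,f_\omega^n(q)]\cap B_P[P,f_\omega^{-n}(q)].$$
By (T1), for $\omega$ near $\omega_0$ this is the continuation of the finite set $H_n(\omega_0)$.
A normalized conjugacy maps $H_n(\omega)$ onto $H_n(\omega')$ and preserves the order along $A_P$.
So it agrees with the continuation there.
Thus all homoclinic points of $P$ are preserved.

Next we prove the following claim.
\begin{enumerate}[(C)]
\item
Let $x\in X$ lie on a branch $A$ of $W^u(R_1)$ and a branch $B$ of $W^s(R_2)$.
If preserved points of $A$ converge to $x$ along $A$, then $x$ is preserved.
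\end{enumerate}
Suppose not.
Then there are $\omega_j,\omega_j'\to\omega_0$ and normalized conjugacies $h_j$ with
$$y_j:=h_j(x(\omega_j))\neq x(\omega_j').$$
Since $A$ contains a preserved point, $h_j$ maps $A(\omega_j)$ to $A(\omega_j')$, and by (M) it preserves boundedness in $A$.
Choose a side of $x$ in $A$ from which preserved points accumulate.
If $y_j$ lies on the opposite side of $x(\omega_j')$, then $h_j^{-1}(x(\omega_j'))$ lies on the chosen side of $x(\omega_j)$.
So, exchanging $\omega_j$ and $\omega_j'$ when necessary, we may assume that $y_j$ lies on the chosen side.
For large $j$ it then lies between $x(\omega_j')$ and the continuation of any given preserved point on that side.
Hence $y_j\to x$ along $A$.

By (T1), after passing to a subsequence, $h_j(B(\omega_j))$ is the continuation of a fixed stable branch $B'$ of a saddle of $f_{\omega_0}$ with the same period as $R_2$.
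By (T2) and (T1), $A$ and $B'$ have a transverse intersection at $\omega_0$.
Take primary points of $A(\omega_j)\cap B(\omega_j)$ bounded in $A$.
By Lemma \ref{l_primary}, they are bounded in $B$ and their images are bounded in $B'$.
By (M), the sequence $y_j$ is bounded in $B'$.
It follows that $x\in B'$, so $B'=B$, and $y_j\to x$ along $B$ as well.
Since the intersection at $x$ is transverse, $y_j=x(\omega_j')$ for large $j$.
This contradiction proves (C).

By the inclination lemma, any point of $X\cap A_P$ is a limit along $A_P$ of homoclinic points of $P$.
So it is preserved by (C).
By the version of (C) with time reversed, the points of $X\cap B_P$ are preserved.
Any non-periodic point of $X$ is a limit along its unstable branch of points of $X\cap B_P$, so (C) applies once more.
Finally, a saddle is preserved when a point of its unstable manifold is.
\end{proof}

\begin{cor}\label{c_basic}
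Let $\Lambda$ be a basic set of $f_{\omega_0}$ homoclinically related to $P$.
If $\omega$, $\omega'$ are sufficiently close to $\omega_0$, then every normalized conjugacy $h$ from $f_\omega$ to $f_{\omega'}$ agrees with the continuation on $\Lambda(\omega)$.
\end{cor}

\begin{proof}
Cover $\Lambda$ by finitely many arbitrarily small closed rectangles whose corners lie in $\Lambda$ and whose sides are arcs of invariant manifolds of periodic points of $\Lambda$, see \cite[Appendix 2]{pt}.
Their continuations cover $\Lambda(\omega)$.
By Lemma \ref{l_preserved}, $h$ sends each corner to its continuation.
It therefore does the same for each side and, by the Jordan curve theorem, for each rectangle.
So, for $x\in\Lambda$, the full $f_{\omega'}$-orbits of $h(x(\omega))$ and $x(\omega')$ stay uniformly close.
By hyperbolicity they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
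Let $V$ be a non-empty open subset of $\mathcal{N}\cap\mathcal{O}$.
Take $V_0\subset V$ from Lemma \ref{l_persistent} and a typical $\omega_0\in V_0$.
Choose $\varepsilon>0$ so that the $2\varepsilon$-disk around $\omega_0$ lies in $V_0$.
Make it so small that, on this disk, Corollary \ref{c_basic} holds for $\Lambda_1$ and $\Lambda_2$, and Lemma \ref{l_preserved} holds for the vertices of $W_1$ and $W_2$.

Suppose that $\omega$ and $\omega'$ are partners in this disk, and let $h$ be a normalized conjugacy.
Then $h$ maps $W_i$, and every arc of $\mathcal{A}_i$ and $\mathcal{B}_i$, to its continuation.
Take the pairs $(\gamma_i^u,\gamma_i^s)$ given for $\omega$ by Lemma \ref{l_persistent}\,(iii).
At $\omega$ the two arcs of each pair meet without crossing at a point of $W_i$.
Applying $h$, we see that the same is true at $\omega'$, so the arcs are tangent there too.
Hence $\omega'=\omega$.

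By Lemma \ref{l_close}, the $\varepsilon$-disk around $\omega_0$ contains a non-empty open set $V'$ such that all partners of its elements lie in the $2\varepsilon$-disk.
Every element of $V'$ is therefore rigid.
The union $\mathcal{U}$ of the sets $V'$ obtained from all $V$ satisfies \eqref{B1}.
Assertion \eqref{B2} follows from (H3) and (H4).
\end{proof}

We conclude with a consequence which shows that rigidity does not require any degeneracy of periodic points or of their invariant manifolds.

\begin{mcorollary}\label{c_C}
For $\omega$ in a residual subset of $\mathcal{N}\cap\mathcal{O}$, the map $f_\omega$ is Kupka--Smale, has infinitely many sinks, and is topologically conjugate to no other H\'enon map.
\end{mcorollary}

\begin{proof}
By (H4), the parameters with a sink of period at least $n$ form an open and dense subset of $\mathcal{N}$.
Intersect these sets for all $n$ with $\mathcal{U}$ and with the set of typical parameters.
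\end{proof}

\end{document}
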